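\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\emph{#1. }}{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sca}[2]{\langle #1|#2\rangle}

\title{Brun Expansions and Local Planarity of Stepped Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berth\'e and Fernique proved that a stepped surface of $\R^d$ which has the same infinite Brun expansion as a vector is a \emph{stepped quasi-plane}.
We determine how much planarity is forced by finitely many steps of the expansion.
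If the expansion has length at least $N$, then the surface agrees with a stepped quasi-plane on every ball of radius $c_d\mu_d^{N/d}$, and this radius is optimal up to the constant $c_d$.
Here $\mu_d$ is the worst-case contraction rate of the Brun algorithm, and we show that $\log\mu_d$ has order $d^{-3/2}$.
If a true \emph{stepped plane} is required, the optimal radius has order $N/\log N$ for $d=3$ and is bounded for $d\geq4$.
\end{abstract}

\medskip
{\small\noindent{\bf Keywords:} Brun algorithm, coupling, digital planarity, dual map, geometry of numbers, multidimensional continued fraction, stepped plane, stepped surface.}

\section{Introduction}

A two-letter word can be drawn as a staircase, and desubstitution tests whether this staircase digitizes a line.
One checks that one letter is isolated, reads the shortest run of the other letter, recodes the word accordingly, and starts again.
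On a Sturmian word the test never stops, and it outputs the continued fraction of the slope (see Chap.~2 in \cite{Loth}).
Each successful round forces the word to be straight on longer windows.

Berth\'e and Fernique \cite{BF} carried this test over to dimension $d\geq3$.
Staircases become \emph{stepped surfaces}, substitutions become the \emph{dual maps} of \cite{AI}, and the Euclidean algorithm becomes the \emph{Brun algorithm}.
Every stepped surface thus gets a finite or infinite Brun expansion.
Their main result involves \emph{stepped quasi-planes}, which are digitized hyperplanes where the integer points lying exactly on the hyperplane may be put on either side.
It reads as follows \cite[Th.~5.15]{BF}: for each vector $\alpha$ and each $\varepsilon>0$ there is $N$ such that, if the expansion of $\alpha$ has length at least $N$, then every stepped surface with this expansion is $\varepsilon$-close to a stepped quasi-plane of normal vector $\alpha$.
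No rate is given. Moreover $N$ depends on $\alpha$, so the statement constrains only infinite expansions.

In this paper we determine what $N$ steps prove.
Let $R_d(N)$ be the supremum of the radii $R$ such that every stepped surface whose expansion has length at least $N$ agrees, on each ball of radius $R$, with some stepped quasi-plane.
Define $P_d(N)$ likewise with stepped planes.
We show that, as $N\to\infty$,
\[
R_d(N)\asymp\mu_d^{N/d},\qquad P_3(N)\asymp\frac{N}{\log N},\qquad P_d(N)\leq2\quad(d\geq4).
\]
The number $\mu_d$ is the infimum of $|\lambda_1/\lambda_2|^{1/n}$ over the products of $n\geq1$ Brun matrices, where $\lambda_1$ and $\lambda_2$ are the two leading eigenvalues. It satisfies
\[
\tfrac18\,d^{-3/2}\ \leq\ \log\mu_d\ \leq\ \bigl(\tfrac{8}{\sqrt\pi}+o(1)\bigr)\,d^{-3/2}\qquad(d\to\infty).
\]
In particular, for the distance used in \cite{BF}, the number of steps which guarantees $\varepsilon$-closeness to a stepped quasi-plane, uniformly over all surfaces, is $\frac{d}{\log\mu_d}\log\log(1/\varepsilon)+O_d(1)$.

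The framework of \cite{BF} has been applied to the recognition of finite pieces of digital planes \cite{Fer}.
The opposite operation, which generates discrete planes by iterating Brun dual maps, is studied in \cite{BBJS} and used in \cite{ABKST}.
We know of no earlier quantitative form of \cite[Th.~5.15]{BF}.

The convergence of the Brun algorithm is a classical subject \cite{Bre}.
Its almost everywhere rate is governed by Lyapunov exponents \cite{BST}, whereas we need the worst case.
The worst-case growth of the matrices is studied in \cite{LSV}, and for $d=3$ their second eigenvalue is controlled in \cite{AD,DHS}.
It is also classical that the algorithm finds an integer relation between three numbers when there is one, and may miss it for more numbers (see \cite{Bre}).
Our estimate of $P_3(N)$ rests on a sharp quantitative form of the first fact.

The paper is organized as follows.
Sec.~\ref{sec:surf} describes stepped surfaces as boundaries of lower sets.
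Sec.~\ref{sec:brun} shows that an expansion of length $N$ makes this lower set monotone along a wide cone, dual to a cylinder of the algorithm.
Sec.~\ref{sec:contr} introduces $\mu_d$ and estimates it by a coupling argument (Th.~\ref{th:mu}).
Sec.~\ref{sec:plan} contains the results on $R_d(N)$ and $P_d(N)$ (Th.~\ref{th:main} and Th.~\ref{th:planes}).
There, the proof of optimality adapts the induction on flags of Kleinbock and Margulis \cite{KM}.
Sec.~\ref{sec:rem} collects further remarks and open questions.

\section*{Notation}

We fix $d\geq3$, and $(e_1,\dots,e_d)$ is the canonical basis of $\R^d$. The set $\N$ contains $0$.
We write $A\ll B$ if $A\leq CB$ with $C>0$ depending only on $d$, and $A\asymp B$ if $A\ll B\ll A$.
The symbol $\|\cdot\|$ denotes Euclidean norms, also on exterior powers, and the associated operator norms.
For $z\in\Z^d$, the \emph{ball} $\Ball(z,R)$ is the set of integer points at distance at most $R$ from $z$.
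When we speak of the sign of a vector $v$ on a set, we mean the sign of the linear form $\sca{v}{\cdot}$.
Eigenvalues are numbered so that $|\lambda_1|\geq|\lambda_2|\geq\cdots$.

\section{Stepped surfaces and lower sets}\label{sec:surf}

We recall the objects of \cite{BF} and put them in the form that we need.
The \emph{face} $(x,i^*)$ is the facet shared by the cubes $x+[0,1]^d$ and $x+e_i+[0,1]^d$, where $x\in\Z^d$.
A set of faces is identified with its indicator function on $\Z^d\times\{1,\dots,d\}$.

\begin{definition}
A \emph{stepped surface} is a set of faces whose union is mapped homeomorphically onto the hyperplane $\Delta=(1,\dots,1)^\perp$ by the orthogonal projection.
A \emph{lower set} is a non-empty proper subset $L$ of $\Z^d$ such that $L-\N^d\subset L$.
\end{definition}

For any $L\subset\Z^d$, put $\partial L(x,i)=1_L(x)-1_L(x+e_i)$.
The function $\partial\{x\}$ is the \emph{flip} at $x$, and $\partial L$ is the locally finite sum of the flips at the points of $L$.
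The following description is standard (compare \cite{ABFJ} and \cite[Prop.~2.7]{BF}).

\begin{proposition}
The map $L\mapsto\partial L$ is a bijection from lower sets onto stepped surfaces.
\end{proposition}

\begin{proof}
A stepped surface $\mathcal S$ is the graph of a continuous function over $\Delta$, so each open unit cube lies below or above it.
Let $L$ be the set of those $x$ whose cube lies below.
At the center of the face $(x,i^*)$, the line of direction $(1,\dots,1)$ passes from the cube of $x$ to the cube of $x+e_i$.
It passes from below to above if the face belongs to $\mathcal S$, and it does not change sides otherwise.
Hence $\mathcal S=\partial L$.
Since $\mathcal S$ is non-negative and non-zero, $L$ is a lower set, and it is clearly the only such one.

Conversely, let $L$ be a lower set. Then $L+[0,1]^d$ is a non-empty proper closed set, stable under subtraction of $\R_+^d$.
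It is thus the region under the graph of a Lipschitz function on $\Delta$, and its boundary is the union of the faces of $\partial L$.
\end{proof}

\begin{definition}
Let $\alpha\in\R_+^d\setminus\{0\}$ and $\rho\in\R$.
The \emph{stepped plane} $\mathcal P_{\alpha,\rho}$ is $\partial\{x\in\Z^d:\sca{x}{\alpha}<\rho\}$.
A \emph{stepped quasi-plane} of normal vector $\alpha$ and intercept $\rho$ is a surface $\partial L$, where $L$ is a lower set such that
\[
\{x\in\Z^d:\sca{x}{\alpha}<\rho\}\subset L\subset\{x\in\Z^d:\sca{x}{\alpha}\leq\rho\}.
\]
\end{definition}

This is equivalent to \cite[Def.~2.6 and 5.13]{BF}.
Two surfaces \emph{agree on a ball} if they take the same value at $(x,i)$ for all $x$ in the ball and all $i$.
In \cite{BF}, two surfaces are $\varepsilon$-close if they agree on a ball of center $0$ and radius $\log_2(1/\varepsilon)+O(1)$.

If $L$ and $L'$ have the same trace on $\Ball(z,R+1)$, then $\partial L$ and $\partial L'$ agree on $\Ball(z,R)$.
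Conversely, if they agree on a ball, then $1_L-1_{L'}$ is constant on it, since a ball is connected by unit steps.
This constant is $0$ as soon as the ball meets both $L$ and its complement.

\section{Brun expansions}\label{sec:brun}

This section translates the expansion of a surface into monotonicity properties of its lower set.

\subsection{Runs and comparisons}

For an integer $a\geq1$ and for $i\neq j$, the \emph{Brun matrix} $B_{a,i,j}$ maps $e_i$ to $ae_i+e_j$, maps $e_j$ to $e_i$, and fixes the other basis vectors.
It is symmetric and unimodular, and it is the incidence matrix of the Brun substitution $\beta_{a,i,j}$ of \cite{BF}.
For $l\neq k$, an \emph{$(e_l,k)$-run} of a surface is a maximal non-empty family of faces $(x+se_l,k^*)$ of this surface, where $s$ ranges over an interval of $\Z$.

\begin{definition}[{\cite[Def.~5.5 and 5.11]{BF}}]
A triple $(a,i,j)$ is \emph{admissible} for a stepped surface if:
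\begin{enumerate}
\item the $(e_i,k)$-runs with $k\neq i$ and the $(e_j,k)$-runs with $k\neq i,j$ all have length $1$;
\item there is a finite $(e_j,i)$-run, and the shortest one has length $a$.
\end{enumerate}
A \emph{step} selects the admissible triple with the lexicographically least $(i,j)$, and applies the dual map $E_1^*(\beta_{a,i,j}^{-1})$.
Steps are performed as long as an admissible triple exists.
The resulting sequence of Brun matrices is the \emph{Brun expansion} of the surface, and the number of steps is its \emph{length}.\footnote{As one does for vectors, we also count a step which happens to leave the surface unchanged.}
The Brun expansion of a vector $\alpha$ is that of $\mathcal P_{\alpha,0}$.
\end{definition}

We need only one property of this dual map.
It is linear, it has finite range, and it sends the flip at $x$ to the flip at $B_{a,i,j}x$ \cite[Prop.~4.10]{BF}.
Hence a step replaces $\partial L$ by $\partial(B_{a,i,j}L)$.

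Given a lower set $L$ and $v,w\in\Z^d$, write $v\succeq w$ if $L-(v-w)\subset L$.
This is a translation-invariant preorder, and $e_k\succeq0$ for all $k$.
For $\mathcal P_{\alpha,0}$, the relation $v\succeq0$ means $\sca{v}{\alpha}\geq0$.

\begin{proposition}\label{prop:adm}
The triple $(a,i,j)$ is admissible for $\partial L$ if and only if
\begin{equation}\label{eq:adm}
e_i\succeq ae_j,\qquad e_i\not\succeq(a+1)e_j,\qquad e_j\succeq e_k\quad\text{for all }k\neq i.
\end{equation}
\end{proposition}

\begin{proof}
The faces $(x,k^*)$ and $(x+e_l,k^*)$ both belong to $\partial L$ exactly when $x+e_l\in L$ and $x+e_k\notin L$.
So all $(e_l,k)$-runs have length $1$ if and only if $e_l\succeq e_k$.
The first condition thus says that $e_i\succeq e_j\succeq e_k$ for $k\neq i$. Assume that it holds.

Put $h(x)=\sup\{s:x+se_j\in L\}\in\Z\cup\{\pm\infty\}$.
Then $e_i\succeq me_j$ if and only if $h(x)\geq h(x+e_i)+m$ for all $x$.
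This inequality holds for $m=1$, and it holds for every $m$ when one of the two values of $h$ is infinite.
The face $(x+se_j,i^*)$ is present exactly when $h(x+e_i)<s\leq h(x)$.
So the lengths of the finite $(e_j,i)$-runs are the numbers $h(x)-h(x+e_i)$ with both terms finite.
The second condition therefore says that $a$ is the largest $m$ such that $e_i\succeq me_j$.
\end{proof}

For a vector, (\ref{eq:adm}) is the usual rule: divide the largest entry by the second largest one.
Note also that the preorder $\succeq'$ of $B_{a,i,j}L$ is given by $v\succeq'0\Leftrightarrow B_{a,i,j}^{-1}v\succeq0$, and that $B_{a,i,j}^{-1}$ maps $e_i$ to $e_j$ and $e_j$ to $e_i-ae_j$.
Thus, for any admissible triple, $B_{a,i,j}L$ is again a lower set.

\subsection{Cylinders}

Write $B_{a,j}=B_{a,1,j}$ for $2\leq j\leq d$. We call $a$ the \emph{partial quotient} and $j$ the \emph{index}.
A \emph{word} is a sequence of such matrices.
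A finite word $M$ has a length $|M|$, and its product is also denoted by $M$.
Each $B_{a,j}$ maps into itself the cone
\[
\C=\{x\in\R^d:0\leq x_k\leq x_1\text{ for all }k\}.
\]
The \emph{cylinder} of $M$ is the polytope $K(M)=\{x\in M\C:x_1=1\}$.
We have $K(MM')\subset K(M)\subset\{1\}\times[0,1]^{d-1}$.

\begin{proposition}\label{prop:cone}
Assume that the expansion of $\partial L$ has length at least $N\geq1$.
After a permutation of the coordinates, which depends only on the first step, there is a word $M$ of length $N-1$ such that:
\begin{enumerate}
\item every $v\in\Z^d$ which is non-negative on $K(M)$ satisfies $v\succeq0$;
\item every vector whose expansion starts with the same $N$ matrices lies in $M\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(a_n,i_n,j_n)_{n\leq N}$ be the successive triples.
Let $L_n$ be the lower set obtained after $n$ steps, and $\succeq_n$ its preorder.
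We may assume that $i_1=1$.

Suppose that $i_n=1$ and $i_{n+1}=i\neq1$.
By (\ref{eq:adm}) at step $n$, we have $e_{j_n}\not\succeq_ne_1$, and $e_1\succeq_ne_k$ for $k\neq j_n$.
By (\ref{eq:adm}) at step $n+1$, we have $e_i\succeq_ne_1$.
Hence $i\neq j_n$, and $e_1\succeq_ne_i\succeq_ne_1$.
So $L_n$ is invariant under translation by $\pm(e_1-e_i)$, hence under the exchange of the coordinates $1$ and $i$.
Exchanging $1$ and $i$ in all the later triples therefore gives another sequence of successively admissible triples.
By repeating this, we may assume that $i_n=1$ for all $n$.
The modified sequence depends only on the original one.

Let $M$ be the word formed by its first $N-1$ matrices. By symmetry of the Brun matrices, $L_{N-1}=M^\top L$.
The last triple gives $e_1\succeq_{N-1}e_k$ for all $k$.
Let $v$ be non-negative on $K(M)$. Then $c=M^\top v$ is non-negative on $\C$.
With $c_k^\pm=\max(\pm c_k,0)$, this means that $c_1\geq\sum_{k\geq2}c_k^-$. Hence
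\[
c=\Bigl(c_1-\sum_{k\geq2}c_k^-\Bigr)e_1+\sum_{k\geq2}c_k^-(e_1-e_k)+\sum_{k\geq2}c_k^+e_k\ \succeq_{N-1}\ 0,
\]
that is, $v\succeq0$.
For the second claim, apply the first one to $\mathcal P_{\alpha,0}$, and note that $M\C$ is defined by linear inequalities with integer coefficients.
\end{proof}

The following construction shows that no more monotonicity can be expected.
It provides all our examples.

\begin{definition}
An integer vector is \emph{undecided} for a finite or infinite word if it takes both a positive and a negative value on $K(M)$, for every finite prefix $M$ of the word.
\end{definition}

\begin{proposition}\label{prop:corner}
For every finite or infinite word, there is a stepped surface $\mathcal S$ whose expansion starts with this word and which has the following properties.
\begin{enumerate}
\item If $\Ball(0,R)$ contains an undecided vector, then $\mathcal S$ agrees on this ball with no stepped plane.
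\item If $\Ball(0,R)$ contains $d$ linearly independent undecided vectors, then $\mathcal S$ agrees on this ball with no stepped quasi-plane.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of integer vectors which are non-negative on the cylinder of some finite prefix.
It is closed under addition, it contains $\N^d$, and $\Sigma\cap-\Sigma=\{0\}$.
So $L=\Z^d\setminus\Sigma$ is a lower set, and $v\succeq0$ if and only if $v\in\Sigma$.
As $\succeq$ is antisymmetric, at most one triple satisfies (\ref{eq:adm}).

Let $B_{a,j}$ be the first letter. For $x=B_{a,j}x'$ with $x'\in\C$, and for $k\neq1,j$, we have
\[
x_1-ax_j=x'_j,\qquad x_j-x_k=x'_1-x'_k,\qquad x_1-(a+1)x_j=x'_j-x'_1.
\]
The first two quantities are non-negative, and the third is negative when $x'$ is interior to $\C$.
Thus $(a,1,j)$ is admissible.
The set $B_{a,j}L$ is the lower set attached in the same way to the rest of the word.
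By induction, the expansion of $\mathcal S=\partial L$ starts with the given word.

If $v$ is undecided, then $\pm v\in L$, whereas $0\notin L$.
Suppose that $\mathcal S$ agrees, on a ball $\Ball(0,R)$ containing $v$, with a stepped quasi-plane of normal vector $\beta$ and intercept $\rho$.
Then $\pm\sca{v}{\beta}\leq\rho\leq0$, so $\sca{v}{\beta}=0$.
This cannot hold for $d$ independent vectors $v$.
For a stepped plane we would get $\pm\sca{v}{\beta}<\rho\leq0$, which is impossible.
\end{proof}

\section{Contraction of cylinders}\label{sec:contr}

We now study how slowly cylinders can shrink.

\subsection{The contraction rate}

The first column of a word $M$ lies in $\C$, and each other column is a basis vector or the first column of a prefix.
So $M_{11}$ is the largest entry of $M$, and $M_{11}M'_{11}\leq(MM')_{11}\leq d\,M_{11}M'_{11}$.
We set
\[
\kappa(M)=\|\Lambda^2M\|/M_{11}^2,\qquad\kappa_n=\sup_{|M|=n}\kappa(M).
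\]
Then $\kappa(M)\ll1$, $\kappa(B_{a,j})\ll1/a$, and $\kappa(MM')\leq\kappa(M)\kappa(M')$.

\begin{definition}
The \emph{contraction rate} of the Brun algorithm is $\mu=\mu_d=\lim_{n\to\infty}\kappa_n^{-1/n}$.
\end{definition}

By Fekete's lemma, this limit exists and $\kappa_n\geq\mu^{-n}$.
For a non-empty word, put $\gamma(M)=|\lambda_1(M)/\lambda_2(M)|$.
A diagonal entry of a non-negative matrix is at most its spectral radius. Hence $\kappa(M^k)\geq\gamma(M)^{-k}$ for all $k$, and
\begin{equation}\label{eq:per}
\mu^{|M|}\leq\gamma(M).
\end{equation}
In particular, $\mu$ is finite.
For a linear map $F$ from $\R^d$ to a Euclidean space, let $|F|_M$ be the maximum of $\|Fx\|$ on $K(M)$.

\begin{lemma}\label{lem:geom}
We have $\operatorname{diam}K(M)\asymp\kappa(M)$ and $|F|_M\asymp\|FM\|/M_{11}$.
Moreover, there is a finite set $\mathcal V$ of words of length at most $2$ such that, for all $F$ and $M$, some $V\in\mathcal V$ satisfies
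\[
\|Fx\|\gg|F|_M\qquad\text{for all }x\in K(MV).
\]
\end{lemma}

\begin{proof}
The vertices of $K(M)$ are the points $Mz/(Mz)_1$ with $z\in\{1\}\times\{0,1\}^{d-1}$, and $(Mz)_1\asymp M_{11}$.
These $z$ span $\R^d$, which gives the estimate of $|F|_M$.
Their products $z\wedge z'$ span $\Lambda^2\R^d$, and $\|x-x'\|\asymp\|x\wedge x'\|$ on $\{1\}\times[0,1]^{d-1}$. This gives the estimate of the diameter.

As $V_0$ ranges over $I,B_{1,2},\dots,B_{1,d}$, the vectors $V_0e_1$ form a basis.
So one of them satisfies $\|FMV_0e_1\|\gg\|FM\|$.
For $V=V_0B_{a,2}$, the cylinder $K(V)$ lies within $O(1/a)$ of $V_0e_1$.
If we fix $a$ large enough in terms of $d$, then $\|FMy\|\gg\|FM\|$ for all $y\in K(V)$.
The points of $K(MV)$ are the $My/(My)_1$ with $y\in K(V)$, and $(My)_1\asymp M_{11}$.
\end{proof}

We shall use the following consequence: \emph{appending to $M$ a letter with bounded partial quotient changes $\kappa(M)$ and $|F|_M$ by bounded factors.}

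The next lemma is an instance of the well-known quasi-multiplicativity of irreducible matrix products (see \cite{Feng}).

\begin{lemma}\label{lem:glue}
There is a finite set $\mathcal U$ of words, each using all the indices $2,\dots,d$, such that for all words $M$ and $M'$,
\[
\max_{U\in\mathcal U}\kappa(MUM')\gg\kappa(M)\kappa(M'),\qquad\max_{U\in\mathcal U}\gamma(MU)^{-1}\gg\kappa(M).
\]
\end{lemma}

\begin{proof}
The matrices $\Lambda^2U$, where $U$ ranges over all words, span a unital algebra.
With the usual matrix units, $B_{a,j}B_{b,j}=(I+aE_{1j})(I+bE_{j1})$.
The exterior square of the right-hand side is polynomial in $(a,b)$, so it belongs to the algebra for all real $a$ and $b$.
These matrices generate $SL(d,\R)$, which acts irreducibly on $\Lambda^2\mathbb C^d$.
By Burnside's theorem, the algebra is $\operatorname{End}(\Lambda^2\R^d)$.

Choose a finite set $\mathcal U$ whose exterior squares span this algebra.
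Multiplying its elements by a fixed word, we may assume that they use all the indices.
By linearity, for all endomorphisms $X$ and $X'$ of $\Lambda^2\R^d$,
\[
\max_{U\in\mathcal U}\|X(\Lambda^2U)X'\|\gg\|X\|\,\|X'\|,\qquad\max_{U\in\mathcal U}|\operatorname{tr}(X\Lambda^2U)|\gg\|X\|.
\]
Take $X=\Lambda^2M$ and $X'=\Lambda^2M'$.
The first claim follows from $(MUM')_{11}\ll M_{11}M'_{11}$.
For the second, the eigenvalues of $MU$ satisfy $|\lambda_1|\ll M_{11}$ and $|\lambda_1\lambda_2|\gg|\operatorname{tr}\Lambda^2(MU)|$.
\end{proof}

We deduce a formula of Berger--Wang type (compare \cite{BW}).

\begin{proposition}\label{prop:rate}
Every word satisfies $\kappa(M)\ll\mu^{-|M|}$.
Moreover, $\mu$ is the infimum of $\gamma(M)^{1/|M|}$ over all non-empty words, and also over the words which use all the indices.
\end{proposition}

\begin{proof}
Lem.~\ref{lem:glue} and (\ref{eq:per}) give $\kappa(M)\ll\gamma(MU)^{-1}\leq\mu^{-|MU|}\ll\mu^{-|M|}$ for some $U\in\mathcal U$.
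If $|M|=n$ and $\kappa(M)\geq\frac12\mu^{-n}$, we also get $\gamma(MU)\ll\mu^{|MU|}$.
Let $n$ tend to infinity and use (\ref{eq:per}) again.
\end{proof}

\subsection{Dependence on the dimension}

So far we have not shown that $\mu>1$. The following theorem gives the exact order of $\log\mu$.

\begin{theorem}\label{th:mu}
For every $d\geq3$, one has $\log\mu_d\geq\frac18d^{-3/2}$. Moreover,
\[
\limsup_{d\to\infty}\,d^{3/2}\log\mu_d\leq8/\sqrt\pi.
\]
\end{theorem}

Both bounds use a scalar recurrence.
Let $M=B_1\cdots B_p$ be a word which uses all the indices, with $B_n=B_{a_n,j_n}$. Extend it periodically to $n\in\Z$.
Let $\tau(n)$ be the first time after $n+1$ at which the index $j_{n+1}$ occurs again.
The map $(z^{(n)})\mapsto(\zeta_n)=(z^{(n)}_1)$ is a bijection from the solutions of $z^{(n-1)}=B_nz^{(n)}$ onto the solutions of
\begin{equation}\label{eq:rec}
\zeta_n=a_{n+1}\zeta_{n+1}+\zeta_{\tau(n)}.
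\end{equation}
Its inverse is given by $z_k^{(n)}=\zeta_m$ for $k\geq2$, where $m$ is the first time after $n$ such that $j_m=k$.
An eigenvector $z^{(0)}$ of $M$ with eigenvalue $\lambda$ corresponds to a non-zero solution such that $\zeta_{n+p}=\zeta_n/\lambda$.

\medskip
\begin{proof}[Proof of the lower bound]
By Prop.~\ref{prop:rate}, it suffices to bound $\nu=\gamma(M)^{1/p}$ from below for such a word.
The first row and the first column of $M$ are positive, so $M^2$ is positive.
By the Perron--Frobenius theorem, $\nu>1$, and $\lambda_1$ gives a positive solution $(\xi_n)$ of (\ref{eq:rec}). This solution is decreasing.
Let $(\zeta_n)$ be a solution attached to $\lambda_2$, and put $f_n=\zeta_n/\xi_n$.
Then $|f_{n+p}|=\nu^p|f_n|$, so $f$ is not constant and $|f_n|\nu^{-n}$ is bounded.

By (\ref{eq:rec}), $f$ is harmonic for the random walk on $\Z$ which goes from $n$ to $n+1$ with probability $a_{n+1}\xi_{n+1}/\xi_n$, and to $\tau(n)$ with probability $\xi_{\tau(n)}/\xi_n$.
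We couple two such walks by always moving the one which is behind.

\emph{One round.}
Let $h(k,l)$ be the probability that the walk started at $k$ visits $l$.
Considering unit steps only, we get $h(k,l)\geq h(k,n)\,\xi_l/\xi_n$ for $n\leq l$. In particular, $h(k,l)\geq\xi_l/\xi_k$ for $k\leq l$.

Fix $k<l$ and write $h=h(k,l)$.
A walk from $k$ which misses $l$ jumps over it and lands in
\[
A_l=\{\tau(n):n<l<\tau(n)\}.
\]
This set consists of the first occurrences after $l$ of the $d-1$ indices.
Let $p_m$ be the probability of landing at $m=\tau(n)\in A_l$. Then $\sum p_m=1-h$ and
\begin{equation}\label{eq:harm}
f_k-f_l=\sum_{m\in A_l}p_m(f_m-f_l).
\end{equation}
Furthermore,
\begin{equation}\label{eq:pm}
p_m=h(k,n)\,\xi_m/\xi_n\leq h\,\xi_m/\xi_l\leq h\cdot h(l,m).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:meet}
h+\sum_{m\in A_l}p_mh(l,m)\geq h+\frac{(1-h)^2}{(d-1)h}=\frac{dh+1/h-2}{d-1}\geq\frac{2}{\sqrt d+1}.
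\end{equation}

\emph{Duration of a round.}
We have $\xi_n-\xi_{n+1}\geq\xi_{\tau(n)}$.
The map $\tau$ sends the integers $n\geq l$ bijectively onto the integers $m>l$ outside $A_l$.
Summing over $n\geq l$, and using that $\xi$ is decreasing, we get
\begin{equation}\label{eq:tail}
\xi_l\geq\sum_{m\geq l+d}\xi_m.
\end{equation}
Hence $\xi_{l+2d}\leq\xi_l/(d+1)\leq\xi_l/4$ for all $l$.
By (\ref{eq:pm}) and (\ref{eq:tail}), the sum of the $p_m$ with $m\geq l+(2s+1)d$ is at most $\xi_{l+2sd}/\xi_l\leq4^{-s}$.

Suppose now that $u=d\log\nu\leq1/(8\sqrt d)$, and put $t=e^u$. Then
\begin{align*}
E:=\sum_{m\in A_l}p_m(\nu^{m-l}-1)&\leq t^3-1+\sum_{s\geq1}4^{-s}(t^{2s+3}-t^{2s+1})\\
&=t^3-1+\frac{t^3(t^2-1)}{4-t^2}.
\end{align*}
Since $3u\leq0.22$, we have $t^3-1\leq3.36u$, $t^2-1\leq2.24u$ and $t^3/(4-t^2)\leq0.45$.
So $E\leq0.55/\sqrt d$, whereas $1/(\sqrt d+1)\geq0.63/\sqrt d$.

\emph{Conclusion.}
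The number
\[
D=\sup_{k<l}\frac{|f_k-f_l|}{\nu^l\,(1-h(k,l)/2)}
\]
is finite and positive. By (\ref{eq:harm}) and (\ref{eq:meet}), for all $k<l$,
\begin{align*}
\nu^{-l}|f_k-f_l|&\leq D\sum_{m\in A_l}p_m\nu^{m-l}\bigl(1-h(l,m)/2\bigr)\\
&\leq D\Bigl(1-h-\frac12\sum_{m\in A_l}p_mh(l,m)+E\Bigr)\leq D\Bigl(1-\frac h2-\frac{0.08}{\sqrt d}\Bigr).
\end{align*}
Thus $D\leq(1-0.08/\sqrt d)D$, a contradiction.
Hence $\log\nu>\frac18d^{-3/2}$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $m=\lfloor(d-1)/2\rfloor$, and take two disjoint groups of $m$ indices.
Let $M$ be the word of length $4m$, with all partial quotients equal to $1$, which runs through the first group upwards, the second upwards, the first downwards, and the second downwards.
If an index is unused, it only adds an eigenvalue $1$, and we discard this coordinate.

For $q\in\Z$ and $1\leq s\leq m$, we have $\tau(qm-s)=(q+1)m+s$.
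So the formula $\zeta_{qm-s}=\lambda^{-q}y_s$, for $0\leq s\leq m$, defines a solution of (\ref{eq:rec}), with eigenvalue $\lambda^4$, as soon as
\[
y_m=\lambda y_0,\qquad y_s-y_{s-1}=\lambda^{-2}y_{m-s}\quad(1\leq s\leq m).
\]
Take $y_s=\sin(\psi+s\theta)$ with $\theta=(\frac\pi2-2\psi)/(m-\frac12)$.
Then $y_s-y_{s-1}=2\sin(\theta/2)\,y_{m-s}$ and $y_m=\cos(\psi-\theta/2)$.
Both conditions hold, with $\lambda=\cos(\psi-\theta/2)/\sin\psi$, provided that
\[
\sin^2\psi-2\sin(\theta/2)\cos^2(\psi-\theta/2)=0.
\]
At $\psi=c/\sqrt m$, the left-hand side is $(c^2-\pi/2+o(1))/m$ as $m\to\infty$.
By the intermediate value theorem, there are two roots $\psi_\pm=\pm(1+o(1))\sqrt{\pi/(2m)}$.
They give two distinct eigenvalues $(2\sin(\theta_\pm/2))^{-2}$.
The solution given by $\psi_+$ is positive, so its eigenvalue is the spectral radius.
Since $\theta_-/\theta_+=1+(8/\pi+o(1))\sqrt{\pi/(2m)}$, inequality (\ref{eq:per}) yields
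\[
\log\mu_d\leq\frac{2}{4m}\log\frac{\sin(\theta_-/2)}{\sin(\theta_+/2)}=\Bigl(\frac8{\sqrt\pi}+o(1)\Bigr)d^{-3/2}.
\]
\end{proof}

\section{Local planarity}\label{sec:plan}

We now return to stepped surfaces, and compare them first with quasi-planes, then with planes.

\subsection{Stepped quasi-planes}

Our main result states that $R_d(N)\asymp\mu_d^{N/d}$.

\begin{theorem}\label{th:main}
There are $c,C>0$, depending only on $d$, such that the following holds for every $N\geq1$.
\begin{enumerate}
\item Let $\mathcal S$ be a stepped surface whose Brun expansion has length at least $N$, and let $1\leq R\leq c\mu_d^{N/d}$.
On every ball of radius $R$, $\mathcal S$ agrees with a stepped quasi-plane.
If the expansion of a vector $\alpha$ with $\|\alpha\|_\infty=1$ starts with the same $N$ matrices, then the normal vector of this quasi-plane can be taken within $CR^d\mu_d^{-N}$ of $\alpha$.
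\item Some stepped surface has a Brun expansion of length at least $N$, and agrees on $\Ball(0,C\mu_d^{N/d})$ with no stepped quasi-plane.
\end{enumerate}
\end{theorem}

For infinite expansions we recover \cite[Th.~5.15]{BF}, and we no longer need to assume that the expansion is that of a vector.

\begin{corollary}\label{cor:inf}
Every stepped surface with an infinite Brun expansion is a stepped quasi-plane.
If this expansion is that of a vector $\alpha$, then $\alpha$ is a normal vector of this quasi-plane.
\end{corollary}

We start with the positive statements.

\medskip
\begin{proof}[Proof of Th.~\ref{th:main}, part 1, and of Cor.~\ref{cor:inf}]
Let $\mathcal S=\partial L$, and let $M$ be given by Prop.~\ref{prop:cone}.
By Lem.~\ref{lem:geom} and Prop.~\ref{prop:rate}, the diameter $\delta$ of $K(M)$ satisfies $\delta\ll\mu^{-N}$.
Let $\alpha$ be any point of $K(M)$. This covers the vector $\alpha$ of the statement.

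If $x\in L$ and $y\notin L$, then $x-y\not\succeq0$. So $y-x$ is positive at some point of $K(M)$, whence
\begin{equation}\label{eq:slab}
\sca{y-x}{\alpha}\geq-\delta\|y-x\|.
\end{equation}
If the expansion is infinite, let $N$ tend to infinity, keeping $\alpha$ fixed if it is given and passing to a limit point otherwise.
Since $\mu>1$, we get $\sca{x}{\alpha}\leq\sca{y}{\alpha}$ for all $x\in L$ and $y\notin L$. This proves the corollary.

Now let $Q=\Ball(z,R+1)$ and $X=2R+2$.
Let $Y$ consist of $e_1,\dots,e_d$ and of the differences $y-x$ with $x\in Q\cap L$ and $y\in Q\setminus L$.
Each $w\in Y$ satisfies $\|w\|\leq X$ and $\sca{w}{\alpha}\geq-\delta X$.
Let $\omega$ be the point nearest to $-\alpha$ in the convex cone generated by $Y$, and put $\beta=\alpha+\omega$.
Then $\sca{\omega}{\beta}=0$, and $\sca{w}{\beta}\geq0$ for all $w\in Y$.

By Carath\'eodory's theorem, $\omega=\sum_{k=1}^dt_kw_k$ with $t_k\geq0$ and linearly independent $w_k\in Y$.
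The determinant of the $w_k$ is a non-zero integer.
So Cramer's rule and Hadamard's inequality give $t_k\leq\|\omega\|X^{d-1}$. Hence
\[
\|\omega\|^2=-\sca{\omega}{\alpha}\leq d\,\|\omega\|\,\delta X^d,
\]
that is, $\|\beta-\alpha\|\leq d\,\delta X^d\ll R^d\mu^{-N}$.
If $c$ is small enough, this is less than $1\leq\|\alpha\|$, so $\beta\in\R_+^d\setminus\{0\}$.

Choose $\rho$ such that $\sca{x}{\beta}\leq\rho$ on $Q\cap L$ and $\sca{y}{\beta}\geq\rho$ on $Q\setminus L$. Put
\[
L'=\{x\in\Z^d:\sca{x}{\beta}<\rho\}\cup\bigl((Q\cap L)-\N^d\bigr).
\]
This is a lower set, $\partial L'$ is a stepped quasi-plane of normal vector $\beta$, and $L'\cap Q=L\cap Q$.
\end{proof}

For the second part, a cylinder of large diameter is not enough.
It might lie very close to a rational subspace, and then the short undecided vectors need not span $\R^d$.
We avoid this by modifying a slowly contracting word at a bounded number of places.
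The induction on chains of subgroups is adapted from \cite{KM}.

Fix $N$ and put $r=\mu^{N/d}$. For $x\in\R^d$ with $x_1=1$, define a linear map of determinant $1$ by
\[
g_xv=\bigl(r^{d-1}\sca{v}{x},\ v_2/r,\ \dots,\ v_d/r\bigr).
\]

\begin{lemma}\label{lem:flag}
There is a word $M$ with $N\leq|M|\leq N+1$ and $\operatorname{diam}K(M)\asymp r^{-d}$, such that $\|g_xv\|\gg1$ for all $x\in K(M)$ and all $v\in\Z^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
A subgroup $H$ of $\Z^d$ is \emph{primitive} if $H=\R H\cap\Z^d$.
If $H$ has rank $k$, let $w_H\in\Lambda^k\Z^d$ be the exterior product of a basis of $H$.
Only the first row of $g_x$ depends on $x$.
So $x\mapsto(\Lambda^kg_x)w_H$ is the restriction to $\{x_1=1\}$ of a linear map $F_H$, and $\|F_Hx\|$ is the covolume of $g_xH$.

A \emph{chain} is a set of primitive subgroups, other than $\{0\}$ and $\Z^d$, which is totally ordered by inclusion. It has at most $d-1$ elements.
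A subgroup $H$ is \emph{compatible} with a chain $\mathcal H$ if $H\notin\mathcal H$ and $\mathcal H\cup\{H\}$ is a chain.
We construct pairs $(M,\mathcal H)$, with $|M|\leq N+1$, such that:
\begin{itemize}
\item[(a)] $\kappa(M)\gg\mu^{-|M|}$;
\item[(b)] $1\ll\|F_Hx\|\leq1$ for all $H\in\mathcal H$ and all $x\in K(M)$;
\item[(c)] $|F_H|_M\gg1$ for all $H$ compatible with $\mathcal H$.
\end{itemize}
The implied constants change at each round of the construction. There will be at most $d$ rounds, so they depend only on $d$.

\emph{Start.} Take the empty word and the empty chain. Only (c) needs a proof.
Let $H$ have rank $k$, and choose $x\in\{1\}\times\{0,1\}^{d-1}$ not orthogonal to $H$.
The map $v\mapsto(\sca{v}{x},v_2,\dots,v_d)$ has integer coefficients, and it does not send $H$ into $e_1^\perp$.
So the image of $w_H$ has a non-zero integer coordinate on a basis element involving $e_1$.
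Hence $\|F_Hx\|\geq r^{d-k}\geq1$.

\emph{One round.} Suppose that $|M|<N$.
Take a word $W$ of length $N$ with $\kappa(W)\geq\frac12\mu^{-N}$.
By Lem.~\ref{lem:glue}, $\kappa(MUW)\gg\mu^{-|MUW|}$ for some $U\in\mathcal U$.
By submultiplicativity and Prop.~\ref{prop:rate}, every factor $M'$ of $MUW$ then satisfies $\kappa(M')\gg\mu^{-|M'|}$.
In particular, all the partial quotients of $MUW$ are $\ll1$.

Let $M'$ be the shortest prefix of $MUW$, of length at least $|M|$, such that either $|M'|=N$, or $|F_H|_{M'}<1$ for some compatible $H$.
The pair $(M',\mathcal H)$ satisfies (a). It satisfies (b), because $K(M')\subset K(M)$.
It also satisfies (c). This is clear if $M'=M$. Otherwise, all compatible subgroups had value at least $1$ one letter earlier, and this letter costs a bounded factor.

If $|M'|=N$, we stop.
Otherwise, take a compatible $H$ with $|F_H|_{M'}<1$.
Lem.~\ref{lem:geom} gives $V\in\mathcal V$ such that $1\ll\|F_Hx\|\leq1$ on $K(M'V)$.
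Appending $V$ costs only bounded factors in (a) and (c).
So the pair $(M'V,\mathcal H\cup\{H\})$ satisfies (a), (b), (c), and $|M'V|\leq N+1$.
We stop if $|M'V|\geq N$, and we start a new round otherwise.

\emph{End.} Each round which does not stop enlarges the chain.
So after at most $d$ rounds we reach a pair $(M,\mathcal H)$ with $N\leq|M|\leq N+1$.
By (a), Lem.~\ref{lem:geom} and Prop.~\ref{prop:rate}, we have $\operatorname{diam}K(M)\asymp r^{-d}$.
For $x,x'\in K(M)$,
\begin{equation}\label{eq:shear}
g_{x'}g_x^{-1}y=y+\sca{\eta}{y}e_1,\qquad\text{where }\eta=r^d(x'-x).
\end{equation}
These maps are bounded. So (c) gives $\|F_Hx\|\gg1$ for every compatible $H$ and every $x\in K(M)$.

Let $x\in K(M)$ and $v\in\Z^d\setminus\{0\}$.
Take consecutive elements $H_0\subset H_1$ of $\mathcal H\cup\{\{0\},\Z^d\}$ such that $v\in H_1\setminus H_0$.
Both $\{0\}$ and $\Z^d$ are given covolume $1$.
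The primitive subgroup $H=(\R H_0+\R v)\cap\Z^d$ is compatible or equal to $H_1$, so $\|F_Hx\|\gg1$.
As $w_{H_0}\wedge v$ is a non-zero integer multiple of $w_H$, we conclude that
\[
1\ll\|F_Hx\|\leq\|F_{H_0}x\|\,\|g_xv\|\leq\|g_xv\|.
\]
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:main}, part 2]
Let $M$ be given by Lem.~\ref{lem:flag}, and let $x,x'\in K(M)$ realize the diameter.
The vector $\eta$ of (\ref{eq:shear}) satisfies $\eta_1=0$ and $\|\eta\|\asymp1$.
The lattice $\Gamma=g_x\Z^d$ has covolume $1$, and its non-zero vectors have norm $\gg1$.
By Minkowski's second theorem, it contains $d$ independent vectors of norm $\ll1$.
So there is $t\ll1$ such that every Euclidean ball of radius $t$ in $\R^d$ contains $d+1$ affinely independent points of $\Gamma$, hence $d$ linearly independent ones.

For a suitable $s\ll1$, the Euclidean ball of radius $t$ and center $2te_1-s\eta$ lies in the wedge
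\[
\{y:y_1>0>y_1+\sca{\eta}{y}\}.
\]
We thus get $d$ linearly independent $v\in\Z^d$ such that $g_xv$ lies in this wedge and $\|g_xv\|\ll1$.
By (\ref{eq:shear}), they satisfy $\sca{v}{x}>0>\sca{v}{x'}$, so they are undecided for $M$.
They also satisfy $|v_k|\ll r$ for $k\geq2$ and $|\sca{v}{x}|\ll1$, whence $\|v\|\ll r$.
Prop.~\ref{prop:corner} ends the proof.
\end{proof}

\subsection{Stepped planes}

Can quasi-planes be replaced by planes in Th.~\ref{th:main}?
This is possible only in dimension $3$, and only on much smaller balls.

\begin{theorem}\label{th:planes}
One has $P_3(N)\asymp N/\log N$ as $N\to\infty$.
For $d\geq4$, there is a stepped surface with an infinite Brun expansion which agrees on $\Ball(0,2)$ with no stepped plane.
\end{theorem}

\begin{corollary}
All stepped surfaces with an infinite Brun expansion are limits of stepped planes if and only if $d=3$.
\end{corollary}

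The proof follows undecided vectors along a word.
A vector $v$ is undecided for $B_1\cdots B_n$ exactly when $c^{(n)}=B_n\cdots B_1v$ takes both signs on $\C$.
The letter $B_{a,j}$ replaces $(c_1,c_j)$ by $(ac_1+c_j,c_1)$, and leaves the other entries unchanged.

\begin{lemma}\label{lem:three}
Let $d=3$. As $X\to\infty$, the greatest length of a word which has an undecided vector of norm at most $X$ is $\asymp X\log X$.
\end{lemma}

\begin{proof}
\emph{Upper bound.}
Let $v$ be undecided for $B_1\cdots B_N$, with $\|v\|\leq X$.
Choose $x^{(N)}$ interior to $\C$ and orthogonal to $c^{(N)}$, and put $x^{(n-1)}=B_nx^{(n)}$.
Then each $x^{(n)}$ is interior to $\C$ and orthogonal to $c^{(n)}$.

Consider one letter $B_{a,j}$, with $c'=B_{a,j}c$ and $x=B_{a,j}x'$. Let $k$ be the other index.
Using $\sca{c}{x}=0$, we compute
\begin{equation}\label{eq:PU}
c'_1=\frac{x'_jc_j-ax'_kc_k}{x'_j+ax'_1},\qquad\text{hence}\qquad|c'_1|<\|c\|_\infty.
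\end{equation}
(Estimates of this kind underlie \cite{AD,DHS}.)
So the integer $\|c^{(n)}\|_\infty$ is non-increasing.
From step $n+1$ on, the first entry is smaller than $\|c^{(n)}\|_\infty$ in absolute value, and any later letter of index $j$ copies such an entry to position $j$.
Thus the norm has dropped by at least $1$ as soon as both indices have occurred after step $n+1$.

It remains to see that at most $O(\log X)$ consecutive letters have the same index $j$.
Along such a block, the pair $(c_1,c_j)$ is never $(0,0)$, because $c\neq0$ is orthogonal to a positive vector.
Its successive values are the pairs $(z_{s+1},z_s)$ of an integer sequence, bounded by $X$, such that $z_{s+1}=a_sz_s+z_{s-1}$ with $a_s\geq1$.
As long as the signs alternate strictly, we have $|z_{s-1}|\geq|z_s|+|z_{s+1}|$.
Once $z_{s-1}z_s\geq0$, we have $|z_{s+1}|\geq|z_s|+|z_{s-1}|$ from then on.
By comparison with the Fibonacci numbers, each phase lasts $O(\log X)$ steps.
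Altogether, $N\ll X\log X$.

\emph{Lower bound.}
Put $v_m=(1,-m,0)$. For $m\geq2$, it takes both signs on $\C$.
Let $m\geq2$, and let $q<m$ be a positive integer coprime to $m$.
Running the Euclidean algorithm on $(m,q)$ backwards, with letters of index $3$, transforms $v_{m+1}$ into $(m,-m-1,q)$.
The letters $B_{1,2}$, $B_{q,3}$, $B_{1,3}$ then give
\[
(m,-m-1,q)\mapsto(-1,m,q)\mapsto(0,m,-1)\mapsto(-1,m,0)=-v_m.
\]
By Heilbronn's theorem \cite{Hei}, the mean number of steps of the Euclidean algorithm on $(m,q)$, over the $q<m$ coprime to $m$, is asymptotic to $12\pi^{-2}\log2\,\log m$.
So we can choose $q$ for which there are $\gg\log m$ steps.
Concatenating these words, we transform $v_{\lfloor X\rfloor-1}$ into $\pm v_2$ by a word of length $\gg X\log X$.
The vector $v_{\lfloor X\rfloor-1}$ is undecided for this word and has norm at most $X$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:planes}]
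Let $d=3$. Lem.~\ref{lem:three} and Prop.~\ref{prop:corner} give $P_3(N)\ll N/\log N$.

Conversely, let $\partial L$ have an expansion of length at least $N$, and let $M$ be given by Prop.~\ref{prop:cone}.
Let $R=cN/\log N$ with $c>0$ small.
By Lem.~\ref{lem:three}, for large $N$ no vector of norm at most $2R+2$ is undecided for $M$.
Fix $\alpha$ interior to $M\C$. Let $x\in L$ and $y\notin L$ lie in a ball $\Ball(z,R+1)$.
Since $x-y\not\succeq0$, the vector $x-y$ takes a negative value on $K(M)$.
As it is not undecided, it is non-positive on $M\C$, so $\sca{x}{\alpha}<\sca{y}{\alpha}$.
Hence $\partial L$ agrees on $\Ball(z,R)$ with a stepped plane of normal vector $\alpha$.

Let $d\geq4$. Consider the periodic word with all partial quotients equal to $1$ and with indices $4,2,3,3,2,4$, repeated forever.
Let $v=e_1-e_2-e_3$. On the first four coordinates, one period acts by
\begin{align*}
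(1,-1,-1,0)&\mapsto(1,-1,-1,1)\mapsto(0,1,-1,1)\mapsto(-1,1,0,1)\\
&\mapsto(-1,1,-1,1)\mapsto(0,-1,-1,1)\mapsto(1,-1,-1,0).
\end{align*}
Since $v$ takes both signs on $\C$, it is undecided for this infinite word.
As $\|v\|<2$, Prop.~\ref{prop:corner} applies.
\end{proof}

\section{Additional remarks}\label{sec:rem}

The three regimes come from the same mechanism.
An expansion of length $N$ compares with $0$ all integer vectors except the undecided ones.
One short undecided vector obstructs planarity, whereas it takes $d$ independent ones to obstruct quasi-planarity.

In Th.~\ref{th:main}, the normal vector cannot in general be taken equal to $\alpha$.
Let $d\geq4$, and let $M$ be an arbitrarily long prefix of the periodic word above.
Choose $\alpha$ and $\beta$ interior to $M\C$ with $\sca{v}{\beta}<0<\sca{v}{\alpha}$.
The expansions of $\mathcal P_{\beta,0}$ and of $\alpha$ both start with $M$.
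However, the lower set of $\mathcal P_{\beta,0}$ contains $v$ and not $0$, so this plane agrees on $\Ball(0,2)$ with no quasi-plane of normal vector $\alpha$.

In dimension $3$, the general estimates can be sharpened to $1.46<\mu_3<1.6$.
For the upper bound, the word $B_{1,2}^6B_{1,3}$ has characteristic polynomial $t^3-18t^2-12t+1$.
It has $\lambda_1<18.7$ and an eigenvalue in $(-1,-0.7)$, so (\ref{eq:per}) gives $\mu_3^7<18.7/0.7<1.6^7$.
For the lower bound, take a word of length $p$ which uses both indices.
A left eigenvector for $\lambda_2$ is orthogonal to the Perron vector, so (\ref{eq:PU}) applies to it and gives $|\lambda_2|\leq1$.
By (\ref{eq:tail}), the sums $S_l=\sum_{m\geq l}\xi_m$ satisfy $S_l\geq S_{l+1}+S_{l+3}$.
Put $\sigma=\lambda_1^{1/p}$. At a minimum of the periodic sequence $(\sigma^lS_l)$, we get $1\geq\sigma^{-1}+\sigma^{-3}$, so $\sigma>1.465$ (compare \cite{LSV}).
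We conclude by Prop.~\ref{prop:rate}.

Two questions remain open.
We have no closed formula for $\mu_d$, even for $d=3$, and we do not know whether the infimum in Prop.~\ref{prop:rate} is attained.
We also do not know whether $d^{3/2}\log\mu_d$ tends to $8/\sqrt\pi$, that is, whether the words with two groups of indices are asymptotically the slowest.

\end{document}
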